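\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amssymb,mathrsfs,dsfont,enumitem}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newcommand{\N}{\mathcal{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Sf}{\mathcal{S}}
\newcommand{\Lu}{\mathcal{L}}
\newcommand{\Ha}{\mathcal{H}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\Co}{\mathscr{C}}
\newcommand{\1}{\mathds{1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Rem}{\mathrm{Rem}}
\newcommand{\wt}{\widetilde}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{condition}{Condition}[section]
\newtheorem{theorem}[condition]{Theorem}
\newtheorem{proposition}[condition]{Proposition}
\newtheorem{lemma}[condition]{Lemma}
\newtheorem{definition}[condition]{Definition}
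\theoremstyle{definition}
\newtheorem{remark}[condition]{Remark}

\title[Quantum Boltzmann dynamics from transition amplitudes]
{Quantum Boltzmann dynamics in fermion gases from first order transition amplitudes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
C\'ardenas and Chen proved that the momentum distribution of a weakly interacting Fermi gas, prepared near the Fermi ball, changes to leading order according to a discrete quantum Boltzmann operator. We give a short proof of their theorem. It counts excitations relative to the initial Slater determinant and expands one transition amplitude to first order. The argument gives a smaller remainder under weaker hypotheses, as well as an expansion that is uniform across the Fermi surface. Two normalization constants and one parameter range in the original statements are corrected.
\end{abstract}

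\maketitle

{\hypersetup{linkcolor=black}\tableofcontents}

\section{Introduction}

According to Nordheim \cite{Nordheim} and Uehling and Uhlenbeck \cite{UU}, the momentum distribution of a homogeneous Fermi gas should obey
\begin{equation}\label{boltzmann}
\partial_T F=\int b\,\big(F'F_*'(1-F)(1-F_*)-FF_*(1-F')(1-F_*')\big)\dd p_*\dd p'\dd p_*' .
\end{equation}
The symbols $F,F_*,F',F_*'$ stand for the values of $F$ at $p,p_*,p',p_*'$. For weak interactions, the kernel $b$ is the squared Born amplitude, restricted to collisions that conserve momentum and energy.

Equation \eqref{boltzmann} is expected to follow from the Schr\"odinger equation at times of order $\lambda^{-2}$, where $\lambda$ is the coupling. Conditional and term-by-term results were obtained in \cite{Hugenholtz,HL,ESY,BCEP,LS}. More recently, Madsen, Nam, Spohn and Tran \cite{MNST} proved that the predicted collision frequency governs equilibrium time correlations of lattice fermions at short kinetic times, in dimension $d\geq4$.

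At shorter times, the collision operator can be identified out of equilibrium with full control of the error. Chen and Hott \cite{CH} did this for Bose gases, and C\'ardenas and Chen \cite{CC} for a dense Fermi gas near its free ground state. The proof in \cite{CC} separates the approximately bosonic particle-hole pairs at the Fermi surface from all other excitations. It then analyzes nine double commutators by means of four families of operator estimates. This suggests the following question.

\medskip
\noindent\textit{Can the collision operator be derived without distinguishing between different kinds of excitations?}

\subsection{Description of main results}
The answer is yes. Let $R$ be the size of the Fermi surface, $n$ the expected number of initial particles and holes, and $K=1+R+n$. We prove that
\begin{equation}\label{intro}
\big\|F_t-F_0-\lambda^2t\,\Co_t[F_0]\big\|_{\ell^\infty}\leq C\lambda^3t^3K^2e^{C\lambda Kt},
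\end{equation}
where $\Co_t$ is the lattice version of the right side of \eqref{boltzmann}, with energy resolution $1/t$.

The main estimate of \cite{CC}, Theorem 2.12 there, follows from \eqref{intro} by sorting the terms of $\Co_t$. It is Theorem \ref{thm:main} below, in which the factor $R^2(R^{1/2}+n^2)$ of the original remainder is replaced by $R^2$. The results of \cite{CC} on a fixed three-dimensional torus are recovered in Theorem \ref{thm:scaling}. No result of \cite{CC} is used.

\subsection{Discussion}

\begin{remark}[Normalizations]\label{rem:norm}
Two numerical factors in \cite{CC} must be corrected for the statements to hold.
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item Definition 2.8 of \cite{CC} sums over the four positions of $p$ in a collision, with prefactor $\pi$. The prefactor should be $\pi/4$. The corrected operator is our $Q_t$, and it is also the one used in the proof of \cite[Lemma 10.2]{CC}. Remark \ref{rem:four} shows that the theorem fails for $4Q_t$.
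\item The mollified delta function of \cite{CC} satisfies $\delta_t(0)=t/(2\pi)$, whereas the value $2t/\pi$ is used there. We define the time-independent collision operators as limits, following \cite[Section 1.3]{CC}. They are one quarter of those given by the explicit formulas there.
\end{enumerate}
The correction to the range of scaling exponents is explained in Remark \ref{rem:scaling}. It does not affect the main estimate, nor the scaling singled out in the introduction of \cite{CC}.
\end{remark}

\subsection{Strategy}
The proof has three steps.

\smallskip
\textit{Step 1.} The initial state is a mixture of plane-wave Slater determinants $\Psi_A$. We fix $A$ and count excitations relative to $A$, so that there are none at time zero. The set $A$ enters the estimates only through the size $M$ of its boundary.

\smallskip
\textit{Step 2.} One of the operators $c_p,c_p^*$ annihilates $\Psi_A$; call it $c$. The occupation of $p$ changes by exactly $\pm\|c\psi_t\|^2$, where $\psi_t$ is the evolved state. The vector $c\psi_t$ is a first order term of size $\lambda tM^{1/2}$, plus an error of size $\lambda^2t^2M^{3/2}$. The squared norm of the first order term is the collision operator. Averaging over $A$ gives \eqref{intro}.

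\smallskip
\textit{Step 3.} We sort the collisions according to which momenta lie in the Fermi ball. This produces the operators $B_t$ and $Q_t$ of \cite{CC}.

\subsection{Organization of this article}
Section \ref{sec:results} states the results and Section \ref{sec:prelim} collects elementary facts. The many-body analysis occupies Sections \ref{sec:tools} and \ref{sec:leading}. The main theorem is deduced in Section \ref{sec:proof}, and the fixed torus is treated in Section \ref{sec:fixed}.

\subsection{Notation}
\begin{itemize}[leftmargin=*]
\item[-] $\Lambda=(\R/L\Z)^d$, $\kappa=2\pi/L$ and $\Lambda^*=\kappa\Z^d$. Momentum sums run over $\Lambda^*$.
\item[-] $\wt f=1-f$ and $\langle x\rangle=(1+|x|^2)^{1/2}$. The symmetric difference of sets is $\triangle$.
\item[-] Constants $C$ may depend on $d$, $r$, $m$ and the constants in the hypotheses, but not on $L$, $p_F$, $n$, $\lambda$ or $t$. On the fixed torus they may also depend on $L$.
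\item[-] To pass to the conventions of \cite{CC}, put $a_p=|\Lambda|^{1/2}c_p$, $\hat V(k)=|\Lambda|v_k$, $\int\dd p=|\Lambda|^{-1}\sum_p$ and $\delta(p-q)=|\Lambda|\delta_{p,q}$.
\end{itemize}

\section{Main results}\label{sec:results}

\subsection{The model}
Let $\F$ be the fermionic Fock space over $L^2(\Lambda)$, with vacuum $\Omega$ and plane-wave operators satisfying $\{c_p,c_q^*\}=\delta_{p,q}$. For $\lambda>0$ the Hamiltonian is
\begin{equation}\label{ham}
\Ha=\Ha_0+\frac\lambda2\sum_{k,p,q}v_k\,c^*_{p+k}c^*_{q-k}c_qc_p,
\qquad \Ha_0=\frac12\sum_p|p|^2c_p^*c_p .
\end{equation}
The vectors $\Psi_A=\prod_{p\in A}c_p^*\,\Omega$, with $A\subset\Lambda^*$ finite and the factors in a fixed order, form an orthonormal basis of $\F$.

Given $p_F>0$, the Fermi ball is $\B=\{p:|p|\leq p_F\}$. We set
\[
N=|\B|,\qquad R=|\Lambda|p_F^{d-1},\qquad \chi=\1_\B,\qquad\chi^\perp=1-\chi,\qquad \eta=\chi^\perp-\chi .
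\]
The particle-hole transformation is the unitary $\calR$ with $\calR\Omega=\Psi_\B$ and $\calR^*c_p\calR=\chi^\perp(p)c_p+\chi(p)c_p^*$. Thus $\calR\Psi_X=\pm\Psi_{\B\triangle X}$.

The initial state $\nu$ is given in particle-hole variables. With $\mathfrak h=\calR^*\Ha\calR$, the momentum distributions of the excitations and of the fermions are
\[
f_t(p)=\nu\big(e^{it\mathfrak h}c_p^*c_pe^{-it\mathfrak h}\big),\qquad
F_t(p)=\nu\big(\calR^*e^{it\Ha}c_p^*c_pe^{-it\Ha}\calR\big).
\]
They take values in $[0,1]$ and are related by $F_t=\chi+\eta f_t$.

\subsection{Assumptions and definitions}

\begin{condition}\label{cond:V}
The function $k\mapsto v_k$ is real and even, and it vanishes unless $0<|k|\leq r$. Moreover, $\sum_k|v_k|\leq C$.
\end{condition}

The Fermi surface is the shell $\Sf=\{p:p_F-3r\leq|p|\leq p_F+3r\}$.

\begin{condition}\label{cond:state}
The state $\nu$ has the following properties.
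\begin{enumerate}[leftmargin=*]
\item[\textup{(C1)}] It is given by a density matrix on $\F$.
\item[\textup{(C2)}] It is number-conserving and quasi-free:
\[
\nu(c^*_{p_1}\cdots c^*_{p_j}c_{q_l}\cdots c_{q_1})=\delta_{j,l}\det\big[\nu(c^*_{p_a}c_{q_b})\big]_{a,b}.
\]
\item[\textup{(C3)}] $\nu(c_p^*c_q)=\delta_{p,q}f_0(p)$, and $n=\sum_pf_0(p)$ is finite.
\item[\textup{(D)}] The Fermi surface is depleted: $\sum_{p\in\Sf}f_0(p)\leq C(\lambda R)^2$.
\end{enumerate}
\end{condition}

These are the hypotheses of \cite{CC}, without the requirement of zero charge. For $t>0$ let
\[
\delta_t(x)=\frac{2}{\pi t}\frac{\sin^2(tx/2)}{x^2}=\frac1{2\pi t}\Big|\int_0^te^{isx}\dd s\Big|^2 .
\]
This function is even, $0\leq\delta_t\leq\delta_t(0)=t/(2\pi)$, and $|\delta_t'|\leq Ct^2$. The free and the corrected particle-hole dispersion relations are
\[
e_p=\eta(p)\frac{|p|^2}2,\qquad
E_p=e_p-\frac\lambda2\sum_kv_k\big(\chi(p)\chi^\perp(p-k)+\chi^\perp(p)\chi(p-k)\big).
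\]
We shall only use that $|E_p-e_p|\leq C\lambda$.

\begin{definition}\label{def:B}
We set $B_t=B_t^{(H)}+B_t^{(P)}$, where
\begin{align*}
B_t^{(H)}[f](p)&=2\pi\sum_kv_k^2\Big(\alpha_t^H(p-k,k)f(p-k)\wt f(p)-\alpha_t^H(p,k)f(p)\wt f(p+k)\Big),\\
B_t^{(P)}[f](p)&=2\pi\sum_kv_k^2\Big(\alpha_t^P(p+k,k)f(p+k)\wt f(p)-\alpha_t^P(p,k)f(p)\wt f(p-k)\Big),
\end{align*}
with coefficients
\begin{align*}
\alpha_t^H(p,k)&=\chi(p)\chi(p+k)\sum_q\chi(q)\chi^\perp(q+k)\,\delta_t(E_p-E_{p+k}-E_q-E_{q+k}),\\
\alpha_t^P(p,k)&=\chi^\perp(p)\chi^\perp(p-k)\sum_q\chi(q)\chi^\perp(q+k)\,\delta_t(E_p-E_{p-k}-E_q-E_{q+k}).
\end{align*}
\end{definition}

\begin{definition}\label{def:Q}
Writing $f_j=f(p_j)$ and $\eta_j=\eta(p_j)$, we set
\[
Q_t[f](p_1)=\pi\sum_{p_2,p_3,p_4}\sigma(\vec p\,)\,\delta_t(E_{p_1}+E_{p_2}-E_{p_3}-E_{p_4})
\big(f_3f_4\wt f_1\wt f_2-f_1f_2\wt f_3\wt f_4\big),
\]
where
\[
\sigma(\vec p\,)=
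\begin{cases}
(v_{p_1-p_3}-v_{p_1-p_4})^2&\text{if }\eta_1=\eta_2=\eta_3=\eta_4\text{ and }p_1+p_2=p_3+p_4,\\
2v_{p_1-p_3}^2&\text{if }\eta_1=\eta_3\neq\eta_2=\eta_4\text{ and }p_1-p_3=p_2-p_4,\\
0&\text{otherwise.}
\end{cases}
\]
\end{definition}

\begin{definition}\label{def:C}
The collision operator in the original variables is
\[
\Co_t[F](p)=\pi\sum_{\substack{p_*,\,p',\,p_*'\\ p+p_*=p'+p_*'}}(v_{p-p'}-v_{p-p_*'})^2\,\delta_t(\Delta)\,G,
\]
where $\Delta=\frac12(|p|^2+|p_*|^2-|p'|^2-|p_*'|^2)$ and $G=F'F_*'\wt F\wt F_*-FF_*\wt F'\wt F_*'$.
\end{definition}

Finally, for $m>0$ let $w_m(p)=\langle p\rangle^m$ on $\Sf$ and $w_m(p)=1$ elsewhere, and put $\|g\|_{\ell_m^{1*}}=\sup_p|g(p)|/w_m(p)$.

\subsection{Statement of the main theorem}

\begin{theorem}\label{thm:main}
Let $d\geq1$. Assume Conditions \ref{cond:V} and \ref{cond:state}, and $1\leq n\leq CR$. For every $m>0$ there is a constant $C$ such that, for all $t>0$,
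\[
f_t=f_0+\lambda^2t\,B_t[f_0]+\lambda^2t\,Q_t[f_0]+\lambda^2t\,\Rem_1(t)
\]
with
\begin{equation}\label{main}
\|\Rem_1(t)\|_{\ell_m^{1*}}\leq Ct\Big(\lambda R^2\langle t\rangle e^{C\lambda R\langle t\rangle}+\frac R{p_F^m}\Big).
\end{equation}
\end{theorem}

Theorem 2.12 of \cite{CC} assumes $1\leq n\leq CR^{1/2}$ and asserts the bound
\begin{equation}\label{CCbound}
Cte^{C\lambda R\langle t\rangle}\Big(\lambda R^2(R^{1/2}+n^2)\langle t\rangle+\frac{R^3}{p_F^m}\Big).
\end{equation}
That hypothesis bounds $R$ from below, so it implies ours, and \eqref{main} implies \eqref{CCbound}. We deduce Theorem \ref{thm:main} from the next result, which needs no weight, no depletion and no bound on $n$.

\begin{theorem}\label{thm:uniform}
Assume Condition \ref{cond:V} and \textup{(C1)--(C3)}, and let $K=1+R+n$. Then, for all $t>0$,
\[
\big\|F_t-F_0-\lambda^2t\,\Co_t[F_0]\big\|_{\ell^\infty(\Lambda^*)}\leq C\lambda^3t^3K^2e^{C\lambda Kt}.
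\]
\end{theorem}

\subsection{A particular scaling}
Let $B_t^0$ and $Q_t^0$ be the operators obtained from $B_t$ and $Q_t$ by replacing $E_p$ with $e_p$. Define $\mathscr B$, $\mathscr Q$ and $\Co$ as the pointwise limits of $t^{-1}B_t^0$, $t^{-1}Q_t^0$ and $t^{-1}\Co_t$ as $t\to\infty$. This amounts to replacing $\delta_t(x)$ with $\delta_{x,0}/(2\pi)$.

For a lower bound we use the following condition, in which $\varepsilon>0$ is fixed and $u_1,u_2,u_3$ is the standard basis of $\R^3$. It holds for the data and potentials considered in \cite[Section 10.3]{CC}.

\begin{condition}\label{cond:lower}
The function $f_0$ vanishes on $\Sf$. There is $p\notin\B\cup\Sf$ with $f_0(p)=1$ and $f_0(p+k)=0$ for $0<|k|\leq r$. For some index $i$, we have $v_{\kappa u_i}\neq0$ and $\varepsilon p_F^2\leq p_i^2\leq(1-\varepsilon)p_F^2$.
\end{condition}

\begin{theorem}\label{thm:scaling}
Let $d=3$, and fix $L$ and $v$. Assume Conditions \ref{cond:V} and \ref{cond:state}, $n\leq N^{1/3}$ and $0<\lambda t\leq N^{-2/3}$. Then
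\[
f_t=f_0+\lambda^2t^2\big(\mathscr B[f_0]+\mathscr Q[f_0]+\Rem_2\big),\qquad
F_t=F_0+\lambda^2t^2\big(\Co[F_0]+\Rem_3\big),
\]
where
\begin{equation}\label{scalingbound}
\|\Rem_2\|_{\ell^\infty(\Lambda^*\setminus\Sf)}+\|\Rem_3\|_{\ell^\infty(\Lambda^*)}
\leq C\big(\lambda(t+\lambda)N^{4/3}+N^{1/3}t^{-2}\big).
\end{equation}
Moreover, $\|\Co[F_0]\|_{\ell^\infty(\Lambda^*)}\leq CN^{1/3}$. If Condition \ref{cond:lower} holds and $N$ is large, then $\|\Co[F_0]\|_{\ell^\infty(\Lambda^*\setminus\Sf)}\geq C^{-1}N^{1/3}$.
\end{theorem}

\begin{remark}\label{rem:scaling}
Theorems 2.15 and 2.18 of \cite{CC} concern $n\leq N^{1/6}$ and
\begin{equation}\label{window}
\lambda=N^{-3/2-2\delta},\qquad t=N^{1/6+\delta_2}T,\qquad N^{-\delta/2}\leq T\leq1,
\end{equation}
with $0<\delta_2\leq\delta<1/2$. For $m>5$ they assert the bound $CN^{1/3}(N^{-\delta}+N^{-(m-5)/3})$, with an additional $CN^{1/6}$ in the case of $\Rem_3$.

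In this window, \eqref{scalingbound} is at most $CN^{\delta-2\delta_2}$. This implies the asserted bounds whenever $\delta\leq\delta_2+1/6$, and in particular for all $\delta\leq1/6$. The introduction of \cite{CC} takes $\delta_2=\delta$, for which the remainder improves from $N^{1/3-\delta}$ to $N^{-\delta}$. For the other exponents, Remark \ref{rem:sharp} shows that the asserted bounds are false unless they follow from \eqref{scalingbound}.
\end{remark}

\subsection{Comparison}
The ingredients of the proof have the following precedents.
\begin{enumerate}[leftmargin=*]
\item The statements, the operators $B_t$ and $Q_t$, and the example behind the lower bound are due to C\'ardenas and Chen \cite{CC}. We know of no other earlier proof. Our splitting of the density operator is their splitting into $b^*$, $D$ and $b$, which also underlies the bosonization method of \cite{BNPSS}. We perform it relative to $A$ instead of $\B$. This is why no separate number operator for the Fermi surface is needed.

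\item Counting excitations relative to a general Slater determinant, and bounding their growth by Gr\"onwall's inequality, is the method of Benedikter, Porta and Schlein \cite{BPS}. Our parameter $M$ corresponds to their trace norm of the commutator of the one-particle density matrix with $e^{ik\cdot x}$. Lemma \ref{lem:gronwall} is an estimate of this type, as is \cite[Proposition 5.1]{CC}.

\item Computing transition probabilities from first order amplitudes goes back to Dirac \cite{Dirac}. Duhamel expansions of the wave function of a dense Fermi gas were used for a tracer particle in \cite{JMPP}. The representation of quasi-free states in Lemma \ref{lem:mixture} is standard.
\end{enumerate}

\section{Preliminaries}\label{sec:prelim}

\subsection{Reduction to Slater determinants}
Let $X$ be the random set that contains each $p\in\Lambda^*$ independently with probability $f_0(p)$. It is almost surely finite, since $\E|X|=n$.

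\begin{lemma}\label{lem:mixture}
Under \textup{(C1)--(C3)}, $\nu(O)=\E\langle\Psi_X,O\Psi_X\rangle$ for every bounded operator $O$.
\end{lemma}

\begin{proof}
Consider a nonzero normal ordered monomial. Both sides vanish on it unless its creation and annihilation operators carry the same set of indices. In that case it equals $\pm\prod c_p^*c_p$, and both sides give $\pm\prod f_0(p)$. These monomials span a unital $*$-algebra that acts irreducibly on $\F$ and is therefore $\sigma$-weakly dense. Both states are normal, so they coincide.
\end{proof}

Write $F_t^A(p)=\|c_pe^{-it\Ha}\Psi_A\|^2$. The lemma gives
\begin{equation}\label{average}
F_t=\E F_t^A,\qquad A=\B\triangle X .
\end{equation}
The events $\{p\in A\}$ are independent and have probabilities $F_0(p)$.

\subsection{Counting collisions}
For $0<|k|\leq r$ let $\Lu_k=\{q:\chi(q)\neq\chi(q+k)\}$. If $q\in\Lu_k$, then $q$ and $q+k$ lie in $\Sf$. Moreover,
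\begin{equation}\label{lune}
|\Lu_k|\leq C(1+R).
\end{equation}
To see this, note that $\kappa\leq|k|\leq r$. If $p_F\geq1$, the disjoint cubes of side $\kappa$ centered at the points of $\Sf$ lie in a shell of volume at most $Cp_F^{d-1}$. If $p_F<1$, use $|\Lu_k|\leq2|\B|\leq2(1+2p_F/\kappa)^d$.

We parametrize the collisions in $\Co_t$ by
\begin{equation}\label{param}
p'=p-k,\qquad p_*=q,\qquad p_*'=q+k,\qquad\text{so that}\qquad\Delta=k\cdot(p-k-q).
\end{equation}
The kernel is at most $2v_{p-p'}^2+2v_{p-p_*'}^2$, and these two terms contribute equally by the symmetry $p'\leftrightarrow p_*'$. The function $a(1-b)+b(1-a)$ is $1$-Lipschitz in each variable on $[0,1]^2$, and $|F_0-\chi|=f_0$. Hence
\begin{equation}\label{Cbound}
|\Co_t[F_0](p)|\leq4\pi\sum_{k,q}v_k^2\,\delta_t(\Delta)\big(\1_{\Lu_k}(q)+f_0(q)+f_0(q+k)\big)\leq CtK .
\end{equation}
The first inequality bounds the sum of the gain and loss terms, and it remains valid with any nonnegative function in place of $\delta_t$.

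\subsection{The interaction picture}
Define
\[
\rho_k=\sum_qc^*_{q+k}c_q,\qquad W=\frac12\sum_kv_k\,\rho_k\rho_{-k},\qquad W_s=e^{is\Ha_0}We^{-is\Ha_0}.
\]
By the anticommutation relations, $\Ha$ and $\Ha_0+\lambda W$ differ by a multiple of the particle number. Set
\[
U(t,s)=e^{it\Ha_0}e^{-i(t-s)(\Ha_0+\lambda W)}e^{-is\Ha_0},\qquad\psi_t=U(t,0)\Psi_A .
\]
Then $F_t^A(p)=\|c_p\psi_t\|^2$. All vectors below have a definite number of particles, and all operators other than the Hamiltonians are bounded on such sectors. Differentiating $U(t,s)O\psi_s$ and $U(t,\tau)\phi$ in the intermediate time gives
\begin{align}
O\psi_t&=-i\lambda\int_0^tU(t,s)[O,W_s]\psi_s\dd s\qquad\text{if }O\Psi_A=0,\label{duhamel}\\
\|(U(t,s)-1)\phi\|&\leq\lambda\int_s^t\|W_\tau\phi\|\dd\tau\qquad\text{for }s\leq t.\label{duhamel2}
\end{align}

\section{Tool Box: Excitation Estimates}\label{sec:tools}

Fix a finite set $A\subset\Lambda^*$. We call the points of $Y\triangle A$ the \textit{defects} of a configuration $Y$, and define
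\[
\N\Psi_Y=|Y\triangle A|\,\Psi_Y,\qquad M=1+\max_{|k|\leq r}\big|\{q\in A:q+k\notin A\}\big| .
\]
The two lemmas of this section hold with constants independent of $A$.

\begin{lemma}\label{lem:bounds}
Let $c$ be one of $c_p,c_p^*$. For every $s\in\R$,
\begin{align}
\|W_s\psi\|&\leq CM\|(\N+1)^2\psi\|,\label{W}\\
\|[\N,W_s]\psi\|&\leq CM\|(\N+1)\psi\|,\label{NW}\\
\|[c,W_s]\psi\|&\leq CM^{1/2}\|(\N+1)\psi\|.\label{cW}
\end{align}
\end{lemma}

\begin{lemma}\label{lem:gronwall}
For $t\geq0$, we have $\|(\N+1)(\psi_t-\Psi_A)\|\leq C\lambda Mt\,e^{C\lambda Mt}$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:bounds}]
The free evolution commutes with $\N$ and multiplies $c$ by a phase, so we may take $s=0$. Let $\Pi_j$ be the projection onto $\N=j$, and let $0<|k|\leq r$.

Each term of $\rho_k$ moves a fermion from $q$ to $q+k$. Write $\rho_k=\rho_k^++\rho_k^0+\rho_k^-$, where $\rho_k^+$ contains the moves from $A$ to its complement, $\rho_k^-=(\rho_{-k}^+)^*$ contains the moves into $A$ from its complement, and $\rho_k^0$ contains the rest. These operators change $\N$ by $2$, $-2$ and $0$, respectively. We claim that
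\begin{equation}\label{rho}
\|\rho_k^\pm\Pi_j\|\leq\min\big\{M,\sqrt{M(j+2)}\big\},\qquad\|\rho_k^0\Pi_j\|\leq j .
\end{equation}
In the basis $(\Psi_Y)$ the matrix entries are $0$ or $\pm1$. By Schur's test, such a matrix has norm at most $\sqrt{ab}$ if it has at most $a$ nonzero entries per column and $b$ per row.

There are at most $M$ moves in $\rho_k^+$. Each is determined by its starting point, which is one of the $j+2$ defects of the final configuration. So we may take $a=M$ and $b=\min\{M,j+2\}$. The bound for $\rho_k^-$ follows by taking adjoints. A move in $\rho_k^0$ displaces one defect, and it is determined by the position of that defect before the move, or after it. So here $a=b=j$. This proves \eqref{rho}.

It follows from \eqref{rho} that
\[
\|\rho_k^0\rho_{-k}^0\Pi_j\|\leq j^2,\qquad\|\rho_k^\alpha\rho_{-k}^\beta\Pi_j\|\leq M(j+4)\quad\text{for }(\alpha,\beta)\neq(0,0).
\]
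Each product shifts $\N$ by a fixed amount, so it maps different eigenspaces of $\N$ to orthogonal subspaces. Summing over $k$ gives \eqref{W}. Commuting a product with $\N$ multiplies it by its shift, which removes $\rho_k^0\rho_{-k}^0$. This gives \eqref{NW}.

Finally, $[c_p,\rho_k]=c_{p-k}$ and $[c_p^*,\rho_k]=-c_{p+k}^*$. Thus $[c,\rho_k\rho_{-k}]$ consists of two terms. Each is the product of one density operator and one operator of norm one that shifts $\N$ by $\pm1$. Now \eqref{cW} follows from \eqref{rho} in the same way.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:gronwall}]
Since $\N\Psi_A=0$, we may apply \eqref{duhamel} with $O=\N$. By \eqref{NW},
\[
\|\N\psi_t\|\leq C\lambda M\int_0^t\big(\|\N\psi_s\|+1\big)\dd s,
\qquad\text{and hence}\qquad\|\N\psi_t\|\leq e^{C\lambda Mt}-1 .
\]
Also, $\|\psi_t-\Psi_A\|\leq C\lambda Mt$ by \eqref{duhamel2} and \eqref{W}. Add the two bounds.
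\end{proof}

\section{Leading Order Terms: Emergence of \texorpdfstring{$\Co_t$}{C}}\label{sec:leading}

We first prove Theorem \ref{thm:uniform} for a single Slater determinant, and then average.

\begin{proposition}\label{prop:slater}
For every finite set $A$, every $p\in\Lambda^*$ and every $t>0$,
\[
\big|F_t^A(p)-\1_A(p)-\lambda^2t\,\Co_t[\1_A](p)\big|\leq C\lambda^3t^3M^2e^{C\lambda Mt}.
\]
\end{proposition}

\begin{proof}
Let $c=c_p$ if $p\notin A$, and $c=c_p^*$ if $p\in A$. Then $c\Psi_A=0$ and
\[
F_t^A(p)-\1_A(p)=\pm\|c\psi_t\|^2,
\]
with the upper sign when $p\notin A$. We compare $x=c\psi_t$ with the first order amplitude
\[
y=-i\lambda\int_0^t[c,W_s]\Psi_A\dd s=-i\lambda\,c\int_0^tW_s\Psi_A\dd s .
\]

\textit{The error term.} By \eqref{cW}, $\|y\|\leq C\lambda tM^{1/2}$. By \eqref{duhamel} with $O=c$,
\[
x-y=-i\lambda\int_0^t\Big(U(t,s)[c,W_s](\psi_s-\Psi_A)+(U(t,s)-1)[c,W_s]\Psi_A\Big)\dd s .
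\]
The first term of the integrand has norm at most $C\lambda tM^{3/2}e^{C\lambda Mt}$, by \eqref{cW} and Lemma \ref{lem:gronwall}. The vector $[c,W_s]\Psi_A$ has norm at most $CM^{1/2}$ and at most three defects. By \eqref{duhamel2} and \eqref{W}, the second term therefore has norm at most $C\lambda tM^{3/2}$. Hence $\|x-y\|\leq C\lambda^2t^2M^{3/2}e^{C\lambda Mt}$. Absorbing a factor $1+\lambda Mt$ into the exponential, we obtain
\[
\big|\|x\|^2-\|y\|^2\big|\leq\|x-y\|\big(2\|y\|+\|x-y\|\big)\leq C\lambda^3t^3M^2e^{C\lambda Mt}.
\]

\textit{The main term.} The operator $c^*c$ projects onto the configurations that have a defect at $p$. With $\mathcal E_Y=\frac12\sum_{q\in Y}|q|^2$, Parseval's identity gives
\[
\|y\|^2=2\pi\lambda^2t\sum_{Y:\ p\in Y\triangle A}|\langle\Psi_Y,W\Psi_A\rangle|^2\,\delta_t(\mathcal E_Y-\mathcal E_A).
\]
Since $W$ conserves momentum, it cannot move just one fermion. So a contributing $Y$ arises from $A$ by exchanging a pair $\{p,p_*\}$ with a pair $\{p',p_*'\}$ of the same total momentum. The pair $\{p,p_*\}$ is added if $p\notin A$ and removed if $p\in A$. Four terms of \eqref{ham} effect this exchange, and they give
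\[
|\langle\Psi_Y,W\Psi_A\rangle|=|v_{p-p'}-v_{p-p_*'}|,\qquad|\mathcal E_Y-\mathcal E_A|=|\Delta| .
\]
Each $Y$ corresponds to two triples $(p_*,p',p_*')$. Triples with $p=p_*$ or $p'=p_*'$ do not contribute to $\Co_t$, because $v$ is even and the kernel vanishes on them. Thus $\|y\|^2$ is $\lambda^2t$ times the gain term of $\Co_t[\1_A](p)$ if $p\notin A$, and $\lambda^2t$ times the loss term if $p\in A$. In either case the other term is zero, so $\pm\|y\|^2=\lambda^2t\,\Co_t[\1_A](p)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:uniform}]
If $\lambda t>1$, the claim follows from $|F_t-F_0|\leq1$ and \eqref{Cbound}. Assume $\lambda t\leq1$, and average Proposition \ref{prop:slater} using \eqref{average}.

As just noted, the kernel of $\Co_t$ vanishes if $p=p_*$ or $p'=p_*'$. If $\{p,p_*\}$ meets $\{p',p_*'\}$, then the two pairs coincide and $G=0$. So only collisions with four distinct momenta contribute, and independence gives $\E\,\Co_t[\1_A]=\Co_t[F_0]$.

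It remains to average the error. By \eqref{lune}, $M\leq CK+2|X|$. Put $\theta=C\lambda t+1/K$, which is bounded by a constant. Then $M^2e^{C\lambda Mt}\leq2K^2e^{\theta M}$, and
\[
\E e^{2\theta|X|}=\prod_p\big(1+(e^{2\theta}-1)f_0(p)\big)\leq e^{C\theta n}.
\]
Therefore $\E\big[M^2e^{C\lambda Mt}\big]\leq2K^2e^{C\theta K}\leq CK^2e^{C\lambda Kt}$, with a larger constant.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

We now rewrite $\Co_t$ in particle-hole variables. No further dynamics is involved.

\begin{lemma}\label{lem:sort}
At every $p\in\Lambda^*$,
\begin{equation}\label{BQ}
|B_t[f_0]|+|Q_t[f_0]|\leq CtK,\qquad|(B_t-B_t^0)[f_0]|+|(Q_t-Q_t^0)[f_0]|\leq C\lambda t^2K .
\end{equation}
At every $p\notin\Sf$,
\begin{equation}\label{sort}
\big|\eta\,\Co_t[F_0]-B_t^0[f_0]-Q_t^0[f_0]\big|\leq Ct\sum_{q\in\Sf}f_0(q).
\end{equation}
\end{lemma}

\begin{proof}
Omit the factor $\delta_t$ from $B_t$ and $Q_t$, and add the absolute values of all terms. For $B_t$ the result is at most $CK$, by \eqref{lune}. For $Q_t$ use $\sigma\leq2v_{p_1-p_3}^2+2v_{p_1-p_4}^2$. Once $p_1$ and one of $p_3,p_4$ are fixed, either conservation law leaves one free momentum. Each gain or loss term contains a factor $f_0$ at one of the two unfixed momenta, so the result is at most $Cn$. Now \eqref{BQ} follows from $\delta_t\leq Ct$, $|\delta_t'|\leq Ct^2$ and $|E_p-e_p|\leq C\lambda$.

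Let $p\notin\Sf$. Every momentum within distance $2r$ of $p$ lies on the same side of the Fermi sphere as $p$. We divide the collisions in $\eta(p)\Co_t[F_0](p)$ into three classes.

\smallskip
\textit{All four momenta lie on the same side.} Put $\vec p=(p,p_*,p',p_*')$, and let $f_j=f_0(p_j)$. We have $F_0=f_0$ outside $\B$ and $F_0=\wt f_0$ inside. Therefore
\begin{equation}\label{match}
\eta(p)G=f_3f_4\wt f_1\wt f_2-f_1f_2\wt f_3\wt f_4,\qquad e_{p_1}+e_{p_2}-e_{p_3}-e_{p_4}=\eta(p)\Delta .
\end{equation}
These collisions give the part of $Q_t^0$ that comes from the first line of $\sigma$.

\smallskip
For all other collisions, $v_{p-p'}v_{p-p_*'}=0$, since otherwise all four momenta would be within $2r$ of $p$. By the symmetry $p'\leftrightarrow p_*'$, we may then replace the kernel by $2v_{p-p'}^2$. In the variables \eqref{param} the kernel is $2v_k^2$, and $p-k$ lies on the side of $p$. Two classes remain.

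\smallskip
\textit{Both $q$ and $q+k$ lie on the side opposite to $p$.} Now \eqref{match} holds with $\vec p=(p,q+k,p-k,q)$. These collisions give the part of $Q_t^0$ that comes from the second line of $\sigma$.

\smallskip
\textit{The momenta $q$ and $q+k$ lie on different sides.} Both belong to $\Sf$. Replacing $F_0$ by $\chi$ at these two points changes the sum by at most $Ct\sum_{q\in\Sf}f_0(q)$. After this replacement, substitute $(k,q)\mapsto(-k,q+k)$ in the gain term. The result is
\begin{equation}\label{third}
2\pi\eta(p)\sum_kv_k^2\Big(\beta(p+k,k)F_0(p+k)\wt F_0(p)-\beta(p,k)F_0(p)\wt F_0(p-k)\Big),
\end{equation}
where $\beta(p,k)=\sum_q\chi(q)\chi^\perp(q+k)\,\delta_t(k\cdot(p-k-q))$. With $e_p$ in place of $E_p$, the coefficients in Definition \ref{def:B} are
\[
\alpha_t^P(p,k)=\chi^\perp(p)\chi^\perp(p-k)\beta(p,k),\qquad\alpha_t^H(p,k)=\chi(p)\chi(p+k)\beta(p+k,k).
\]
Hence \eqref{third} is the particle part of $B_t^0[f_0](p)$ if $p\notin\B$, and the hole part if $p\in\B$. This proves \eqref{sort}.
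\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The hypothesis on $n$ gives $1\leq K\leq CR$. Since $f_t-f_0=\eta(F_t-F_0)$,
\[
\Rem_1(t)=\eta\,\frac{F_t-F_0-\lambda^2t\,\Co_t[F_0]}{\lambda^2t}+\big(\eta\,\Co_t[F_0]-B_t[f_0]-Q_t[f_0]\big).
\]
By Theorem \ref{thm:uniform}, the first term is at most $C\lambda t^2R^2e^{C\lambda Rt}$ in absolute value. Outside $\Sf$, Lemma \ref{lem:sort} and (D) bound the second term by
\[
C\lambda t^2R+Ct(\lambda R)^2\leq Ct\,\lambda R^2\langle t\rangle e^{\lambda R}.
\]
On $\Sf$ the second term is at most $CtR$, by \eqref{Cbound} and \eqref{BQ}. There $p_F\leq(1+3r)\langle p\rangle$, so $1/w_m\leq Cp_F^{-m}$. As $w_m\geq1$ everywhere, \eqref{main} follows.
\end{proof}

\begin{remark}\label{rem:four}
We justify Remark \ref{rem:norm}(i). Fix $L$ and $v\neq0$. Take $f_0=\1_{\{p,h\}}$ with $p\notin\B\cup\Sf$ and $h\in\B\setminus\Sf$. Only loss terms with $p_2=h$ contribute to $Q_t[f_0](p)$, so $t^{-1}Q_t[f_0](p)\to-\sum_kv_k^2$ as $\lambda,t\to0$. We have proved \eqref{CCbound} for $Q_t$. If it also held for $4Q_t$, subtraction would give $3\sum_kv_k^2\leq CR^3p_F^{-m}$. This is false for $m>3(d-1)$ and large $p_F$.
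\end{remark}

\section{Collision operator estimates}\label{sec:fixed}

In this section $d=3$ and $L$ is fixed, so that $1+p_F\leq CN^{1/3}$ and $R\leq CN^{2/3}$. We prove Theorem \ref{thm:scaling} by counting lattice points on planes.

\begin{lemma}\label{lem:plane}
For $0<|k|\leq r$, each plane orthogonal to $k$ contains at most $CN^{1/3}$ points of $\Lu_k$.
\end{lemma}

\begin{proof}
On such a plane, $q=ak/|k|+q_\perp$ with $a$ fixed and $q_\perp$ orthogonal to $k$. If $q\in\Lu_k$, then $|a|\leq p_F+r$, and $|q_\perp|^2$ lies between $p_F^2-a^2$ and $p_F^2-(a+|k|)^2$. This defines an annulus or a disc, of outer radius at most $p_F$ and area at most $C(1+p_F)$. Its $\kappa/2$-neighborhood in the plane also has area at most $C(1+p_F)$. That neighborhood contains disjoint discs of radius $\kappa/2$ around the points to be counted.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:scaling}]
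\textit{Upper bounds.} For fixed $p$ and $k\neq0$, the quantity $\Delta=k\cdot(p-k-q)$ takes values in $\kappa^2\Z$, and its level sets are planes orthogonal to $k$. By Lemma \ref{lem:plane} and $n\leq N^{1/3}$, the sum of $\1_{\Lu_k}(q)+f_0(q)+f_0(q+k)$ over any level set is at most $CN^{1/3}$.

Apply the first inequality in \eqref{Cbound} separately to the terms with $\Delta=0$ and with $\Delta\neq0$. Since $t^{-1}\delta_t(x)\leq(tx)^{-2}$, we obtain
\[
|\Co[F_0]|\leq CN^{1/3},\qquad\big|t^{-1}\Co_t[F_0]-\Co[F_0]\big|\leq CN^{1/3}\sum_{j\neq0}(tj)^{-2}\leq CN^{1/3}t^{-2}.
\]
Theorem \ref{thm:uniform}, with $K\leq CN^{2/3}$, now gives $|\Rem_3|\leq C\lambda tN^{4/3}+CN^{1/3}t^{-2}$.

Dividing \eqref{sort} by $t$ and letting $t\to\infty$, we find from (D) that
\[
|\Rem_2-\eta\,\Rem_3|=\big|\eta\,\Co[F_0]-\mathscr B[f_0]-\mathscr Q[f_0]\big|\leq C\lambda^2N^{4/3}\qquad\text{outside }\Sf .
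\]
This proves \eqref{scalingbound}.

\smallskip
\textit{Lower bound.} Let $p$ and $i$ be as in Condition \ref{cond:lower}. We may suppose $p_i>0$, by reflecting the $i$th axis. Since $F_0(p)=1$, only loss terms occur in $\Co[F_0](p)$, and they all have the same sign.

Take $k=\kappa u_i$ and $j\in\{0,1\}$. Consider the momenta $q\in\B$ with $q+k\notin\B$ and $q_i=p_i-(j+1)\kappa$. Their transverse components are the lattice points in the annulus
\[
p_F^2-(q_i+\kappa)^2<|q_\perp|^2\leq p_F^2-q_i^2 .
\]
For large $p_F$ both bounds are positive, and the area is $\pi\kappa(2q_i+\kappa)\geq C^{-1}p_F$. Sierpi\'nski's theorem \cite{Sierpinski} states that
\[
|\{z\in\Z^2:|z|\leq\varrho\}|=\pi\varrho^2+O(\varrho^{2/3})\qquad\text{for }\varrho\geq1 .
\]
Hence there are at least $C^{-1}N^{1/3}$ such $q$ when $N$ is large.

For each of them, the collision \eqref{param} has $\Delta=j\kappa^2$. By Condition \ref{cond:lower}, $F_0(q)=1$ and $F_0(p-k)=F_0(q+k)=0$, so $G=-1$. Also $|p-(q+k)|>2r$, so the kernel equals $v_k^2$. Taking $j=0$ gives $|\Co[F_0](p)|\geq C^{-1}N^{1/3}$.
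\end{proof}

\begin{remark}[Sharpness]\label{rem:sharp}
In the same example, the collisions with $j=1$ give
\[
\big|t^{-1}\Co_t[F_0](p)-\Co[F_0](p)\big|\geq C^{-1}N^{1/3}t^{-2}\sin^2(\kappa^2t/2).
\]
Suppose that $\delta_2<\delta$ in \eqref{window}. For large $N$, the window contains a time comparable to $\max\{1,N^{1/6+\delta_2-\delta/2}\}$ at which the squared sine equals one. All other contributions to $\Rem_2$ and $\Rem_3$ are $O(N^{-\delta})$. At this time, both remainders are therefore at least $C^{-1}\min\{N^{1/3},N^{\delta-2\delta_2}\}$ in absolute value at $p$. Consequently, a bound $CN^a$ with $a<1/3$ holds throughout the window only if $a\geq\delta-2\delta_2$, and in that case it follows from \eqref{scalingbound}.
\end{remark}

\end{document}
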